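\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\ThickId}{ThickId}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}
\newcommand{\bK}{\mathbf K}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bP}{\mathbf P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\XX}{\mathcal X}
\newcommand{\unit}{\mathbf 1}

\begin{document}

\title[Annihilators and the classification of thick ideals]
{Annihilators and the Classification of Thick Ideals in Noncommutative Tensor Triangular Geometry}
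\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakano, Vashaw and Yakimov proved that an extended weak support datum with the faithfulness and
realization properties classifies the thick two-sided ideals of compact objects in a compactly
generated monoidal triangulated category, and computes their Balmer spectrum. We give a short
elementary proof of this theorem. A single induction shows that a thick ideal is determined by its
annihilator, and the support axioms show that the annihilator is determined by the support. The point
corresponding to a prime ideal is then found in a minimal support. The proof uses no localization
functors, generic points or lattice duality, and it applies to every Noetherian $T_0$ space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Computing Balmer spectra through supports}
The spectrum of a tensor triangulated category, introduced by Balmer \cite{Balmer}, governs its thick
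tensor ideals. Buan, Krause and Solberg \cite{BKS} and Nakano, Vashaw and Yakimov \cite{NVY} carried the
theory over to monoidal triangulated categories (M$\Delta$Cs), where the tensor product is exact in each
variable but need not be braided. Stable module categories of finite-dimensional Hopf algebras are the
motivating examples.

The main tool of \cite{NVY} for computing spectra is the classification theorem
\cite[Theorem 1.4.1]{NVY}, stated in more detail as \cite[Theorem 6.2.1]{NVY}. The purpose of this paper
is to give a simpler proof of it. The proof rests on three observations:
\begin{enumerate}
\item[$\bullet$] A thick ideal $\bI$ of compact objects has a double annihilator property: a compact
object that kills everything killed by $\bI$ belongs to $\bI$. This has nothing to do with supports.
\smallskip
\item[$\bullet$] For a faithful support, two ideals have zero product exactly when their supports are
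disjoint. So the support of $\bI$ determines its annihilator, and hence $\bI$. This has nothing to do
with topology.
\smallskip
\item[$\bullet$] Among the objects outside a prime ideal $\bP$, take one of minimal support. Any point of
this support that is not in the support of $\bP$ represents $\bP$.
\end{enumerate}

\subsection{Prime ideals and weak support data}\label{S:defs}
We use the terminology of \cite{NVY}. Throughout, $\bK$ is a compactly generated M$\Delta$C with compact
part $\bK^c$ (see Section~\ref{S:compact}). Classes of objects are taken to be closed under isomorphism,
and $\cS\otimes\cT$ is the class of all $A\otimes B$ with $A\in\cS$ and $B\in\cT$.

A {\em thick ideal} of an M$\Delta$C is a thick subcategory closed under tensoring on either side with
any object. We write $\langle\cS\rangle$ and $\langle\!\langle\cS\rangle\!\rangle$ for the thick ideals
generated by $\cS$ in $\bK^c$ and in $\bK$, respectively, and $\ThickId(\bK^c)$ for the set of thick
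ideals of $\bK^c$. A proper thick ideal $\bP$ of $\bK^c$ is {\em prime} if
$\bI\otimes\bJ\not\subseteq\bP$ whenever $\bI,\bJ\in\ThickId(\bK^c)$ are both not contained in $\bP$. The
primes form the {\em Balmer spectrum} $\Spc\bK^c$, whose closed sets are the intersections of the sets
\[
V(A)=\{\bP\in\Spc\bK^c: A\notin\bP\},\qquad A\in\bK^c.
\]

Let $X$ be a topological space, $\XX$ its power set, and $\XX_{sp}$ the set of its specialization closed
subsets, that is, unions of closed sets. For $W\subseteq X$, let $W_{sp}$ be the union of the closed sets
contained in $W$. Given a map $\sigma:\bK\to\XX$, put $\Phi(\cS)=\bigcup_{A\in\cS}\sigma(A)$. One calls
$\sigma$ an {\em extended weak support datum} if
\begin{enumerate}
\item[(i)] $\sigma(0)=\varnothing$ and $\sigma(\unit)=X$;
\item[(ii)] $\sigma(\bigoplus_i A_i)=\bigcup_i\sigma(A_i)$ for every set of objects $A_i$;
\item[(iii)] $\sigma(\Sigma A)=\sigma(A)$ for every object $A$;
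\item[(iv)] $\sigma(A)\subseteq\sigma(B)\cup\sigma(C)$ for every distinguished triangle
$A\to B\to C\to\Sigma A$;
\item[(v)] $\Phi(\bI\otimes\bJ)=\Phi(\bI)\cap\Phi(\bJ)$ for all thick ideals $\bI,\bJ$ of $\bK$.
\end{enumerate}
For $A\in\bK^c$ we abbreviate
\[
\supp(A)=\Phi(\langle A\rangle).
\]
The datum $\sigma$ is {\em faithful} if $\Phi(\langle\!\langle M\rangle\!\rangle)\neq\varnothing$ for
every nonzero $M\in\bK$. It has the {\em realization property} if every closed subset of $X$ equals
$\supp(A)$ for some $A\in\bK^c$.

\subsection{The classification theorem}
For $W\subseteq X$ and $x\in X$, set
\[
\Theta(W)=\{A\in\bK^c:\supp(A)\subseteq W\},\qquad
f(x)=\{A\in\bK^c: x\notin\supp(A)\}.
\]

\begin{theorem}\label{T:main}
Let $\bK$ be a compactly generated M$\Delta$C, let $X$ be a Noetherian $T_0$ space, and let
$\sigma:\bK\to\XX$ be an extended weak support datum with $\supp(A)$ closed for all $A\in\bK^c$. The
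formulas above define maps
\[
\Phi:\ThickId(\bK^c)\to\XX_{sp},\qquad \Theta:\XX_{sp}\to\ThickId(\bK^c)
\]
and a continuous map $f:X\to\Spc\bK^c$, with the following properties.
\begin{enumerate}
\item[(a)] If $\sigma$ is faithful, then $\Theta\circ\Phi=\id$ and $f$ is surjective.
\item[(b)] If $\sigma$ has the realization property, then $\Phi\circ\Theta=\id$, the map $f$ is a
homeomorphism onto its image, and $\Phi(f(x))=(X\setminus\{x\})_{sp}$ for all $x\in X$.
\item[(c)] If $\sigma$ has both properties, then $f$ is a homeomorphism, and $\Phi$ and $\Theta$ are
mutually inverse isomorphisms of ordered monoids. Here both sets are ordered by inclusion, and the
products are $\langle\bI\otimes\bJ\rangle$ and intersection, respectively.
\end{enumerate}
\end{theorem}

In \cite{NVY}, $X$ is a Zariski space: a Noetherian space in which each irreducible closed set has a
unique generic point. Such a space is $T_0$, so Theorem~\ref{T:main} contains every assertion of
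\cite[Theorems 1.4.1 and 6.2.1]{NVY}.

\subsection{Relation to earlier proofs}
The proof in \cite{NVY} adapts that of Boe, Kujawa and Nakano \cite{BKN}, which goes back to Benson,
Carlson and Rickard \cite{BCR}. It quotes two theorems: the existence of localization and colocalization
functors $L_{\bI}$ and $\Gamma_{\bI}$, and Neeman's equality $\Loc(\bI)\cap\bK^c=\bI$
\cite[Lemma 2.2]{Neeman}. It treats principal ideals by studying a composite $L_{\bI'}\Gamma_{\bI}$,
passes to arbitrary ideals through irreducible components and generic points, and obtains the
surjectivity of $f$ by determining the prime elements of the lattice $\XX_{sp}$. De Deyn and Miller
\cite[Theorem C]{DDM} have extended the theorem beyond the Noetherian case, using coherent frames and
Stone duality; see \cite[Theorem 3.1]{DellAmbrogio} for the symmetric version.

For symmetric tensor products, the shortest proof known to us that supports determine ideals is that of
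Hovey, Palmieri and Strickland \cite[Theorem 5.2.2]{HPS}, in the form given by Barthel, Greenlees and
Hausmann \cite[Section 3.1]{BGH}. It is the closest precursor of Section~\ref{S:ann}. It handles all
ideals at once, but it quotes the same two theorems, and also the theorem that $L_{\bI}$ is smashing.

In the present proof, these quoted theorems are replaced by Lemma~\ref{L:separate}, which is proved in
two paragraphs. The reduction to principal ideals and the lattice theory are not needed. The only facts
that we quote are the two generalities on compact generation and duals in Section~\ref{S:compact}, which
are part of the background of \cite{NVY} as well.

Several ingredients are borrowed. Forcing an object to vanish by disjointness of supports is the idea of
\cite{BCR,HPS}, and the map $f$ comes from \cite{Balmer,BKS,NVY}. The statement of Lemma~\ref{L:separate}
is a known consequence of \cite{Neeman}. The tower in its proof is the usual one for finite localizations
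\cite{Miller,Neeman,Rickard}, and precomposing with morphisms whose cones lie in $\bI$ is a device from
\cite[Section 2]{Neeman}. The saving comes from asking the tower for just one nonzero morphism. By
working with annihilators, we need no functoriality or universal property for this morphism, and no
information about its cone.

\section{Supports of stable classes}

Axiom (v) concerns ideals of $\bK$, whereas Theorem~\ref{T:main} concerns ideals of $\bK^c$. In this
section we extend the axiom to a family of classes that includes both.

\subsection{Compactness and duality}\label{S:compact}
Let $\bK$ be an M$\Delta$C with set indexed coproducts, preserved by $\otimes$ in each variable. A
{\em localizing} subcategory is a thick subcategory closed under coproducts, and $\Loc(\cS)$ is the
smallest one containing $\cS$. An object $C$ is {\em compact} if $\bK(C,-)$ preserves coproducts. Then
every morphism from $C$ to a coproduct factors through a finite subcoproduct.

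One says that $\bK$ is a {\em compactly generated} M$\Delta$C if $\bK^c$ is an essentially small rigid
monoidal subcategory, and every nonzero object of $\bK$ receives a nonzero morphism from a compact one.
The last condition is equivalent to $\Loc(\bK^c)=\bK$ \cite[Lemma 2.2.1]{SS}.

The left dual $A^*\in\bK^c$ of a compact object $A$ satisfies
\begin{equation}\label{E:adjoint}
\bK(A^*\otimes U,B)\cong\bK(U,A\otimes B)\qquad\text{for all } U,B\in\bK;
\end{equation}
see \cite[Proposition 2.10.8]{EGNO}. By the definition of a dual, $A$ is a retract of
$A\otimes A^*\otimes A$ and $A^*$ is a retract of $A^*\otimes A\otimes A^*$. So a thick ideal of $\bK^c$
contains $A$ if and only if it contains $A^*$.

\subsection{The tensor product property}
From now on $\sigma$ is an extended weak support datum. Call a class $\cS$ of objects of $\bK$
{\em stable} if $\bK^c\otimes\cS\otimes\bK^c\subseteq\cS$. Thick ideals of $\bK^c$ are stable.

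\begin{lemma}\label{L:stable}
Let $\cS$ and $\cT$ be stable classes.
\begin{enumerate}
\item[(a)] We have $\Phi(\cS\otimes\cT)=\Phi(\cS)\cap\Phi(\cT)$.
\item[(b)] If $\sigma$ is faithful, then $\cS\otimes\cT=0$ if and only if
$\Phi(\cS)\cap\Phi(\cT)=\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any classes $\cS$ and $\cT$, stable or not, satisfy
\begin{equation}\label{E:loc}
\Phi(\Loc(\cS))=\Phi(\cS),\qquad \Loc(\cS)\otimes\Loc(\cT)\subseteq\Loc(\cS\otimes\cT).
\end{equation}
The equality holds because $\{A:\sigma(A)\subseteq\Phi(\cS)\}$ is localizing by (i)--(iv). The inclusion
follows one variable at a time, because the preimage of a localizing subcategory under $A\otimes-$ or
$-\otimes B$ is localizing. Since $\bK=\Loc(\bK^c)$, the inclusion shows that $\Loc(\cS)$ is a thick ideal
of $\bK$ whenever $\cS$ is stable.

(a) By \eqref{E:loc} and (v),
$\Phi(\cS\otimes\cT)=\Phi(\Loc(\cS)\otimes\Loc(\cT))=\Phi(\cS)\cap\Phi(\cT)$.

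(b) The class $\cS\otimes\cT$ is stable, so $\Loc(\cS\otimes\cT)$ is a thick ideal of $\bK$. By
faithfulness, it is zero exactly when its support $\Phi(\cS)\cap\Phi(\cT)$ is empty.
\end{proof}

\section{Annihilators and Hopkins' Theorem}\label{S:ann}

In this section we recover a thick ideal of $\bK^c$ first from its annihilator and then from its support.
The topology of $X$ plays no role.

\subsection{Separating an object from a thick subcategory}
The following lemma involves only the triangulated structure.

\begin{lemma}\label{L:separate}
Let $\bI$ be a thick subcategory of $\bK^c$ and let $N$ be a compact object not in $\bI$. Then there is a
nonzero morphism $N\to B$ in $\bK$ such that $\bK(A,B)=0$ for all $A\in\bI$.
\end{lemma}

\begin{proof}
Starting with $B_0=N$, choose distinguished triangles
\[
E_n\longrightarrow B_n\longrightarrow B_{n+1}\longrightarrow\Sigma E_n,
\qquad E_n=\bigoplus_{A\to B_n}A,
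\]
where the coproduct runs over all morphisms to $B_n$ from objects in a skeleton of $\bI$. Let $B$ be the
homotopy colimit of the $B_n$, that is, the cone of the endomorphism $1-\mathrm{shift}$ of
$\bigoplus_n B_n$. For compact $C$, the long exact sequence gives
$\bK(C,B)=\varinjlim\bK(C,B_n)$. Every morphism from $A\in\bI$ to $B_n$ becomes zero in $B_{n+1}$, so
$\bK(A,B)=0$. It remains to see that all the composites $g_n:N\to B_n$ are nonzero. This is the case
$s=\id_N$ of the following claim:
\begin{center}
{\em $g_ns\neq0$ for every morphism $s:C\to N$ in $\bK^c$ with $\cone(s)\in\bI$.}
\end{center}

We use induction on $n$. The claim holds for $g_0=\id_N$, since $s=0$ would make $N$ a summand of
$\cone(s)$. Assume it for $n$, and suppose that $g_{n+1}s=0$. Then $g_ns$ factors through $E_n$. As $C$
is compact, $g_ns$ factors through a morphism $u:C\to A$, where $A\in\bI$ is a finite subcoproduct of
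$E_n$. Complete $u$ to a distinguished triangle
$C'\xrightarrow{t}C\xrightarrow{u}A\to\Sigma C'$ in $\bK^c$. Then $g_nst=0$. But the octahedral axiom
makes $\cone(st)$ an extension of $\cone(s)$ by $A$, so $\cone(st)\in\bI$. This contradicts the claim
for $n$.
\end{proof}

\subsection{The double annihilator property}
For a thick ideal $\bI$ of $\bK^c$, let
\[
\Ann(\bI)=\{B\in\bK: A\otimes B=0\text{ for all }A\in\bI\}.
\]
This class is stable, because $\bI\otimes\bK^c\subseteq\bI$.

\begin{proposition}\label{P:ann}
If $N$ is compact and $N\otimes\Ann(\bI)=0$, then $N\in\bI$.
\end{proposition}

\begin{proof}
Suppose that $N\notin\bI$. Then $N^*\notin\bI$; take $N^*\to B$ as in Lemma~\ref{L:separate}. For
$A\in\bI$ and $U\in\bK^c$ we have $A^*\otimes U\in\bI$, so \eqref{E:adjoint} gives
$\bK(U,A\otimes B)=0$. By compact generation, $B\in\Ann(\bI)$. However, $N\otimes B\neq0$, since
$\bK(\unit,N\otimes B)\cong\bK(N^*,B)\neq0$.
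\end{proof}

\subsection{Hopkins' Theorem for arbitrary ideals}
For principal $\bI$, the next result is the noncommutative Hopkins' Theorem of \cite[Theorem 5.3.1]{NVY}.

\begin{theorem}\label{T:Hopkins}
Let $\sigma$ be faithful, and let $\bI$ and $\bJ$ be thick ideals of $\bK^c$. If
$\Phi(\bJ)\subseteq\Phi(\bI)$, then $\bJ\subseteq\bI$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:stable}(b), $\Phi(\Ann(\bI))$ is disjoint from $\Phi(\bI)$, and hence from $\Phi(\bJ)$.
The same lemma gives $\bJ\otimes\Ann(\bI)=0$. Now apply Proposition~\ref{P:ann}.
\end{proof}

\section{Classifying thick ideals and the Balmer spectrum}

In this section we prove Theorem~\ref{T:main}. We assume that $\supp(A)$ is closed for every compact
object $A$.

\subsection{The maps $\Phi$, $\Theta$ and $f$}
We first check that the three maps take values where the theorem says they do.

\begin{lemma}\label{L:maps}
Let $\bI\in\ThickId(\bK^c)$, let $W$ be any subset of $X$, and let $x\in X$.
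\begin{enumerate}
\item[(a)] We have $\Phi(\bI)\in\XX_{sp}$ and $\Theta(W)\in\ThickId(\bK^c)$. Moreover,
\begin{equation}\label{E:galois}
\bI\subseteq\Theta(W)\iff\Phi(\bI)\subseteq W.
\end{equation}
\item[(b)] The ideal $f(x)=\Theta(X\setminus\{x\})$ is prime, and $f$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The formula $\Phi(\bI)=\bigcup_{A\in\bI}\supp(A)$ gives the first assertion and \eqref{E:galois}. By
(i)--(iv) and the exactness of $\otimes$, the compact objects $A$ with
$\Phi(\bK^c\otimes A\otimes\bK^c)\subseteq W$ form a thick ideal. It contains $\Theta(W)$ because
$\bK^c\otimes A\otimes\bK^c\subseteq\langle A\rangle$, and it is contained in $\Theta(W)$ by
\eqref{E:galois}.

(b) By \eqref{E:galois}, a thick ideal lies in $f(x)$ exactly when its support omits $x$. In particular,
$f(x)$ is proper. If $\bI\otimes\bJ\subseteq f(x)$, then
$x\notin\Phi(\bI\otimes\bJ)=\Phi(\bI)\cap\Phi(\bJ)$ by Lemma~\ref{L:stable}(a), so $\bI$ or $\bJ$ lies in
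$f(x)$. Continuity follows from
\begin{equation}\label{E:preimage}
f^{-1}(V(A))=\supp(A)\qquad\text{for all }A\in\bK^c,
\end{equation}
which restates the definition of $f$.
\end{proof}

\subsection{Proof of the classification theorem}
We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{T:main}]
(a) Let $\bI$ be a thick ideal of $\bK^c$ and put $\bJ=\Theta(\Phi(\bI))$. By \eqref{E:galois},
$\bI\subseteq\bJ$ and $\Phi(\bJ)\subseteq\Phi(\bI)$. Theorem~\ref{T:Hopkins} gives $\bJ=\bI$.

Let $\bP$ be a prime ideal. Since $X$ is Noetherian, among the compact objects outside $\bP$ there is
one, $B$, for which $\supp(B)$ is minimal. By Theorem~\ref{T:Hopkins} there is a point
\[
x\in\supp(B)\setminus\Phi(\bP).
\]
Then $\bP\subseteq f(x)$ by \eqref{E:galois}. Conversely, let $A$ be a compact object outside $\bP$. As
$\bP$ is prime, some $D\in\langle A\rangle\otimes\langle B\rangle$ lies outside $\bP$. We have
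$\supp(D)\subseteq\supp(A)\cap\supp(B)$, so minimality forces $\supp(B)=\supp(D)\subseteq\supp(A)$. Thus
$x\in\supp(A)$, that is, $A\notin f(x)$. Hence $\bP=f(x)$.

(b) For any $W\subseteq X$, the set $\Phi(\Theta(W))$ is the union of those sets $\supp(A)$ that lie in
$W$. By the realization property, this is $W_{sp}$. Taking $W\in\XX_{sp}$ and $W=X\setminus\{x\}$ gives
the two formulas. By \eqref{E:preimage} and realization, every closed subset of $X$ is the preimage under
$f$ of a closed set. Since $X$ is $T_0$, it follows that $f$ is injective and is a homeomorphism onto its
image.

(c) By (a) and (b), $f$ is a homeomorphism and the order preserving maps $\Phi$ and $\Theta$ are mutually
inverse. We have $\Phi(\bK^c)=X$ by (i). Finally, Lemma~\ref{L:stable}(a) and the inclusions
$\bI\otimes\bJ\subseteq\langle\bI\otimes\bJ\rangle\subseteq\bI\cap\bJ$ give
$\Phi(\langle\bI\otimes\bJ\rangle)=\Phi(\bI)\cap\Phi(\bJ)$.
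\end{proof}

\begin{remark}
The Noetherian hypothesis was used only to choose $B$, and the same method gives a non-Noetherian
statement of the kind proved in \cite[Theorem C]{DDM}. Suppose that $X$ is a spectral space, that
$\sigma$ is faithful, and that the sets $\supp(A)$ are exactly the complements of the quasi-compact open
sets. As above, $\Phi$ is a bijection onto the set of unions of such complements, and $f$ is a
homeomorphism onto its image, since the sets $\supp(A)$ form a basis of closed sets.

To see that $f$ is surjective, let $\bP$ be prime and put $Y=X\setminus\Phi(\bP)$. This is an
intersection of quasi-compact open sets, so it is quasi-compact by the compactness of the patch topology
\cite[Theorem 1]{Hochster}. Its closed subsets $Y\cap\supp(A)$, for $A\notin\bP$, are nonempty by
Theorem~\ref{T:Hopkins}, and any two of them contain a third, given by an object $D$ as above. They
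therefore have a common point $x$, and $f(x)=\bP$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Balmer} P. Balmer, {\em The spectrum of prime ideals in tensor triangulated categories},
J. Reine Angew. Math. {\bf 588} (2005), 149--168.

\bibitem{BGH} T. Barthel, J. P. C. Greenlees and M. Hausmann, {\em On the Balmer spectrum for compact Lie
groups}, Compos. Math. {\bf 156} (2020), 39--76; arXiv:1810.04698.

\bibitem{BCR} D. J. Benson, J. F. Carlson and J. Rickard, {\em Thick subcategories of the stable module
category}, Fund. Math. {\bf 153} (1997), 59--80.

\bibitem{BKN} B. D. Boe, J. R. Kujawa and D. K. Nakano, {\em Tensor triangular geometry for classical Lie
superalgebras}, Adv. Math. {\bf 314} (2017), 228--277.

\bibitem{BKS} A. B. Buan, H. Krause and \O. Solberg, {\em Support varieties: an ideal approach},
Homology Homotopy Appl. {\bf 9} (2007), 45--74.

\bibitem{DDM} T. De Deyn and S. K. Miller, {\em Re-framing the classification of ideals in noncommutative
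tensor triangular geometry}, arXiv:2510.23767.

\bibitem{DellAmbrogio} I. Dell'Ambrogio, {\em Tensor triangular geometry and $KK$-theory},
J. Homotopy Relat. Struct. {\bf 5} (2010), 319--358.

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, {\em Tensor categories},
Math. Surveys Monogr. {\bf 205}, Amer. Math. Soc., 2015.

\bibitem{Hochster} M. Hochster, {\em Prime ideal structure in commutative rings},
Trans. Amer. Math. Soc. {\bf 142} (1969), 43--60.

\bibitem{HPS} M. Hovey, J. H. Palmieri and N. P. Strickland, {\em Axiomatic stable homotopy theory},
Mem. Amer. Math. Soc. {\bf 128} (1997), no. 610.

\bibitem{Miller} H. Miller, {\em Finite localizations}, Bol. Soc. Mat. Mexicana (2) {\bf 37} (1992),
383--389.

\bibitem{NVY} D. K. Nakano, K. B. Vashaw and M. T. Yakimov, {\em Noncommutative tensor triangular
geometry}, Amer. J. Math. {\bf 144} (2022), 1681--1724; arXiv:1909.04304.

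\bibitem{Neeman} A. Neeman, {\em The connection between the $K$-theory localization theorem of Thomason,
Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 25} (1992), 547--566.

\bibitem{Rickard} J. Rickard, {\em Idempotent modules in the stable category},
J. London Math. Soc. (2) {\bf 56} (1997), 149--170.

\bibitem{SS} S. Schwede and B. Shipley, {\em Stable model categories are categories of modules},
Topology {\bf 42} (2003), 103--153.

\end{thebibliography}

\end{document}
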